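\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rp}{\mathbb{R}^N_+}
\newcommand{\Rm}{\mathbb{R}^N_-}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}

\title[Positive powers of the Laplacian in the half-space]{Positive powers of the Laplacian in the half-space: optimal data and all solutions}
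\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the nonhomogeneous Dirichlet problem for $\Ds$, $s>0$, in a half-space, for data without compact support. We obtain a necessary and sufficient condition on the boundary data for existence, an explicit formula for all solutions, and the exact regularity under which the boundary values are attained classically. For non-integer $s$ we describe every $s$-harmonic function in the half-space. The proofs rest on the fact that a function which vanishes outside the half-space is $s$-harmonic if and only if it is a polyharmonic function times a power of the distance to the boundary.
\end{abstract}
\maketitle

\section{Introduction}

Let $N\in\N$, $m\in\N_0$, $\sigma\in(0,1]$, $s=m+\sigma$, and $\R^N_\pm:=\{x\in\R^N:\pm x_1>0\}$. We ask for which data the Dirichlet problem
\begin{equation}\label{P}
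\left\{\begin{aligned}
\Ds u&=f&&\text{in }\Rp,\\
u&=g&&\text{in }\Rm,\\
D^{k+\sigma-1}u&=h_k&&\text{on }\partial\Rp,\quad k\in\{0,\dots,m\},
\end{aligned}\right.
\end{equation}
has a solution, and what all its solutions are. Here
\begin{equation}\label{trace}
D^{k+\sigma-1}u(z):=\frac1{k!}\lim_{x_1\to0^+}\partial_1^k\big[x_1^{1-\sigma}u(x_1,z)\big].
\end{equation}
If $s\in\N$ the operator is local and we always take $g=0$.

Abatangelo, Dipierro, Fall, Jarohs, and Salda\~na \cite{ADFJS} solved \eqref{P} by means of the following kernels, where $x\in\Rp$ and $\alpha_N:=\pi^{-N/2}\Gamma(N/2)$:
\begin{align*}
G_s(x,y)&:=\frac{\alpha_N}{\Gamma(s)^2}\,x_1^sy_1^s\int_0^1\frac{r^{s-1}\,dr}{(|x-y|^2+4rx_1y_1)^{N/2}},&&y\in\Rp,\\
\Gamma_s(x,y)&:=\frac{\alpha_N\sin(\pi s)}{\pi}\,\frac{x_1^s}{|y_1|^s|x-y|^N},&&y\in\Rm,\\
E_{k,s}(x,y)&:=\frac{\alpha_N}{(m-k)!}\,x_1^s\,(-\partial_{x_1})^{m-k}|x-y|^{-N},&&y\in\partial\Rp.
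\end{align*}
Their Theorems 1.1--1.3 assume that $f\in C^\beta_c(\Rp)$, that $g\in L^1$ has compact support in $\Rm$, and that $h_k\in C_c^{m+\beta}(\partial\Rp)$. They give uniqueness under pointwise bounds such as $|u(x)|\le Cx_1^s/(1+|x|^N)$, and leave open the case of data without compact support. We remove these restrictions.

Write $\jb{x}:=(1+|x|^2)^{1/2}$ and let $\cL^1_\tau$ be the space of functions with
\[
\|u\|_\tau:=\int_{\R^N}|u(x)|\jb{x}^{-N-2\tau}\,dx<\infty .
\]
For $s\notin\N$, the condition $u\in\cL^1_s$ is the one needed to define $\Ds u$, whereas for $s\in\N$ any growth makes sense. To cover both cases we fix $\tau$ such that
\begin{equation}\label{tau}
\mu:=2\tau-s\in(0,\infty)\setminus\N,\qquad \tau\le s\ \text{ if }s\notin\N,
\end{equation}
and we let $d:=\lfloor\mu\rfloor$. The main example is $s\notin\N$, $\tau=\mu=s$, $d=m$. Integer values of $\mu$ are discussed in Remark \ref{res:rem}. The equation is understood in the sense of distributions, and the traces in the weak sense \eqref{weak} below. This allows $h_k\in\cD'(\R^{N-1})$ and agrees with \eqref{trace} when the limits there are locally uniform.

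\begin{defi}\label{adm}
Fix $\phi\in C_c^\infty(\{z\in\R^{N-1}:|z|<1\})$ with $\int\phi=1$, and let $\phi_t:=t^{1-N}\phi(\cdot/t)$. We call $f$, respectively $g$, \emph{admissible} if
\[
\int_{\Rp}|f(y)|\,y_1^s\jb{y}^{-N-\mu}\,dy<\infty,\qquad\text{respectively}\qquad
\int_{\Rm}|g(y)|\,|y_1|^{-s}\jb{y}^{-N-\mu}\,dy<\infty .
\]
We call $h=(h_0,\dots,h_m)\in\cD'(\R^{N-1})^{m+1}$ \emph{admissible} if, for every $k$, the function
\begin{equation}\label{Uk}
U_k(x):=(x_1)_+^{k+\sigma-1}\,(\phi_{x_1}*h_k)(x')\qquad\text{belongs to }\cL^1_\tau .
\end{equation}
\end{defi}

Condition \eqref{Uk} is a weighted form of the Besov condition $h_k\in B^{-k-\sigma}_{1,1}$. If $h_k$ is a measure then, by Fubini's theorem, it follows from
\begin{equation}\label{meas}
\int_{\R^{N-1}}\jb{y}^{-N-\mu-(m-k)}\,d|h_k|(y)<\infty,
\end{equation}
and it is equivalent to \eqref{meas} if $h_k\ge0$ and $\phi\ge0$.

For such data the kernels have to be corrected at infinity. Fix a radially nonincreasing $\chi\in C_c^\infty(B_2)$ with $\chi=1$ in $B_1$, let $T_d$ denote the Taylor polynomial of degree $d$ in the variable $x$ at $x=0$, and put
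\[
K^*(x,y):=K(x,y)-(1-\chi(y))\,x_1^s\,T_d\big[x_1^{-s}K(x,y)\big]\qquad\text{for }K\in\{G_s,\Gamma_s,E_{k,s}\}.
\]
Let $\cN_d$ be the space of polynomials $P$ of degree at most $d$ such that $\Delta^{m+1}(x_1^{m+1}P)=0$. The last condition is automatic if $d\le m$, in particular if $s\notin\N$. Our main result is the following.

\begin{thm}\label{main}
Assume \eqref{tau}, let $f$ and $g$ be admissible, and let $h_0,\dots,h_m\in\cD'(\R^{N-1})$. Then \eqref{P} has a solution in $\cL^1_\tau$ if and only if $h$ is admissible. In this case, the solutions in $\cL^1_\tau$ are exactly the functions which equal $g$ in $\Rm$ and are given a.e.\ in $\Rp$ by
\begin{equation}\label{formula}
\begin{aligned}
u(x)={}&\int_{\Rp}G_s^*(x,y)f(y)\,dy+\int_{\Rm}\Gamma_s^*(x,y)g(y)\,dy\\
&+\sum_{k=0}^m\lim_{j\to\infty}\big\langle h_k,\chi(2^{-j}\cdot)E_{k,s}^*(x,\cdot)\big\rangle+x_1^sP(x),\qquad P\in\cN_d .
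\end{aligned}
\end{equation}
Moreover, every $u\in\cL^1_\tau$ which satisfies the first two conditions in \eqref{P} has traces, and is therefore of this form.
\end{thm}

In particular, admissibility does not depend on $\phi$. For zero data we obtain a Liouville theorem with no pointwise hypothesis: if $s\notin\N$, the solutions of the homogeneous problem are exactly the functions $(x_1)_+^sP$ with $\deg P\le m$, a space of dimension $\binom{N+m}{m}$. For all $s$, at most one solution in $\cL^1_\tau$ satisfies $\int_{B_R\cap\Rp}|u|=o(R^{N+s})$ as $R\to\infty$.

For data of one sign, the conditions on $f$ and $g$ are also necessary, with a single exception.

\begin{thm}\label{sharp}
Assume \eqref{tau}, let $f\in L^1_{loc}(\Rp)$, let $h$ be admissible, and suppose that \eqref{P} has a solution in $\cL^1_\tau$.
\begin{enumerate}
\item[(i)] If $f$ is admissible and $g$ does not change sign, then $g$ is admissible.
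\item[(ii)] If $g$ is admissible, $f$ does not change sign, and $\tau\ne s$, then $f$ is admissible.
\end{enumerate}
Statement {\rm(ii)} is false for $\tau=s\notin\N$.
\end{thm}

We do not characterize the right-hand sides $f$ that can occur in the exceptional case.

Next we determine when the traces are attained \emph{classically}, meaning that $\partial_1^k(x_1^{1-\sigma}u)$ is continuous in $\Rp$ and extends continuously to $\overline{\Rp}$ for $k\le m$. Let $\lambda^0:=C(\R^{N-1})$. For $l\ge1$ let $\lambda^l$ be the local little Zygmund class. It consists of the functions in $C^{l-1}(\R^{N-1})$ whose derivatives $w$ of order $l-1$ satisfy
\[
w(z+y)-2w(z)+w(z-y)=o(|y|)\qquad\text{as }y\to0,\text{ locally uniformly in }z .
\]
Note that $C^l(\R^{N-1})\subset\lambda^l$.

\begin{thm}\label{classical}
Assume \eqref{tau} and let $f,g,h$ be admissible. Suppose that $f$ and $|y_1|^{1-s-\beta}g$ are bounded on bounded sets for some $\beta\in(0,1)$. Then the functions \eqref{formula} attain their traces classically if and only if $h_k\in\lambda^{m-k}$ for all $k\in\{0,\dots,m\}$.
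\end{thm}

For $s\in\N$ the kernels $E_{k,s}$ are due to Edenhofer, see \cite{ADFJS,KNO}. According to \cite{ADFJS}, he conjectured in 1977 that they give pointwise solutions under smoothness and growth assumptions on the data, and \cite[Theorem 1.3]{ADFJS} confirms this for $h_k\in C_c^{m+\beta}$. We settle the question for all locally integrable data for which the integrals converge absolutely.

\begin{cor}\label{eden}
Let $s>0$ and $h_k\in L^1_{loc}(\R^{N-1})$. The integrals in
\[
u(x):=\sum_{k=0}^m\int_{\partial\Rp}E_{k,s}(x,y)h_k(y)\,dy,\qquad x\in\Rp,
\]
converge absolutely if and only if $\int|h_k(y)|\jb{y}^{-N-2\lceil(m-k)/2\rceil}dy<\infty$ for all $k$. In this case $u\in C^\infty(\Rp)$, extended by zero, solves \eqref{P} with $f=g=0$. It attains its traces classically if and only if $h_k\in\lambda^{m-k}$ for all $k$.
\end{cor}

If no traces are prescribed, then the exterior datum can be arbitrary.

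\begin{thm}\label{ext}
Let $s\notin\N$ and assume that
\[
\int_{\Rp}|f(y)|\,y_1^{2s}\jb{y}^{-N-2s}\,dy+\int_{\Rm}|g(y)|\jb{y}^{-N-2s}\,dy<\infty .
\]
Then the function $u^\sharp\in\cL^1_s$ given by \eqref{usharp} below satisfies $\Ds u^\sharp=f$ in $\Rp$ and $u^\sharp=g$ in $\Rm$. All such functions in $\cL^1_s$ are obtained by adding to $u^\sharp$ the functions \eqref{formula} with $\tau=s$, $f=g=0$, $h$ admissible, and $\deg P\le m$.
\end{thm}

For $f=0$ this is a list of all $s$-harmonic functions in the half-space.

Our proofs depend on the following reduction to a local equation.

\begin{thm}\label{struct}
Let $u\in\cL^1_s$ vanish in $\Rm$. Then $\Ds u=0$ in $\Rp$ if and only if $\Delta^{m+1}(x_1^{1-\sigma}u)=0$ in $\Rp$.
\end{thm}

The corresponding relation in the ball was found for $s\in(0,1)$ by Hmissi \cite{H94}, see also Bogdan \cite{B99}, and for $s>1$ by Abatangelo, Jarohs, and Salda\~na \cite[Corollary 1.7]{AJS}, who assume H\"older regularity up to the boundary. Here we need it for functions which are merely integrable. We deduce it from \cite{AJS} and \cite{DKK} by counting dimensions of spaces of polynomials.

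In bounded smooth domains, nonhomogeneous traces are studied in Sobolev scales by Grubb \cite{G15}, and measure data for $s\in(0,1)$ by Abatangelo \cite{A15}. Half-space Liouville theorems for operators of order less than two, under pointwise growth bounds, can be found in \cite{AR20,GR26}. In the local case, general Poisson kernels go back to \cite{ADN}. Growing data are treated for $s=2$ in \cite{AmR,YY} and for $s=1$ in \cite{FS,ST}, from where we take the device of subtracting a Taylor polynomial from the kernel. We do not know of an earlier necessary and sufficient condition for the solvability of \eqref{P} with $s\notin\N$.

\medskip

Section \ref{pre} introduces the weak traces and proves that \eqref{Uk} is necessary in the polyharmonic setting. Section \ref{inv} contains the proofs of Theorem \ref{struct} and of the Liouville theorem. In Section \ref{ker} we estimate the kernels and prove the remaining results.

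\subsection{Notation}
We write $x=(x_1,x')$, identify $\partial\Rp$ with $\R^{N-1}$, and denote by $\Delta'$ the Laplacian in $x'$. The balls of radius $r$ centered at $0$ in $\R^N$ and $\R^{N-1}$ are $B_r$ and $B_r'$, with $B:=B_1$ and $B_r^\pm:=B_r\cap\R^N_\pm$. The function $(x_1)_+^a$ equals $x_1^a$ in $\Rp$ and $0$ elsewhere. For a function $\Psi$ on $\R^{N-1}$ we put $\Psi_t:=t^{1-N}\Psi(\cdot/t)$. The space of polynomials of degree at most $l$ is $\cP_l$. If $N=1$, then the $h_k$ are numbers, $\phi_t*h_k=h_k$, and all tangential operations are void. Constants $C$ depend only on $N,s,\tau$ and on the fixed auxiliary functions, unless the context indicates otherwise.

\section{Preliminary results and definitions}\label{pre}

\subsection{Distributional solutions}
If $\varphi\in C_c^\infty(\R^N)$ and $x\notin\operatorname{supp}\varphi$, then
\begin{equation}\label{far}
\Ds\varphi(x)=c_{N,s}\int_{\R^N}\frac{\varphi(y)}{|x-y|^{N+2s}}\,dy,\qquad c_{N,s}:=\frac{4^s\Gamma(\frac N2+s)}{\pi^{N/2}\Gamma(-s)},
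\end{equation}
and $c_{N,s}=0$ exactly when $s\in\N$. For $u\in\cL^1_s$, or for $u\in L^1_{loc}(\R^N)$ if $s\in\N$, we say that $\Ds u=f$ in an open set $\Omega$ if $\int u\,\Ds\varphi=\int f\varphi$ for all $\varphi\in C_c^\infty(\Omega)$. If $f=0$ we call $u$ \emph{$s$-harmonic} in $\Omega$. Under \eqref{tau}, the left-hand side is continuous in $u\in\cL^1_\tau$. By \cite[Corollary 4.2 and Theorem 1.1]{ADFJS}, for $\varphi\in C_c^\infty(\Rp)$,
\begin{equation}\label{GP}
\begin{aligned}
\int_{\Rp}G_s(x,y)\Ds\varphi(x)\,dx&=\varphi(y)&&\text{for }y\in\Rp,\\
\int_{\Rp}\Gamma_s(x,y)\Ds\varphi(x)\,dx&=-\Ds\varphi(y)&&\text{for }y\in\Rm.
\end{aligned}
\end{equation}

\subsection{Boundary trace operator}
We say that $u\in L^1_{loc}(\R^N)$ has the traces $h_0,\dots,h_m\in\cD'(\R^{N-1})$ if, for all $\psi\in C_c^\infty(\R^{N-1})$,
\begin{equation}\label{weak}
\lim_{\eps\to0^+}\eps^{-s}\int_0^\eps\Big|\int_{\R^{N-1}}u(t,z)\psi(z)\,dz-\sum_{k=0}^m\langle h_k,\psi\rangle\,t^{k+\sigma-1}\Big|\,dt=0 .
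\end{equation}
This determines the $h_k$. By Taylor's formula, classical traces are traces in this sense.

\begin{lemma}\label{tr:lem}
Let $\tau>0$ and let $u=(x_1)_+^{\sigma-1}v\in\cL^1_\tau$, where $\Delta^{m+1}v=0$ in $\Rp$. For each $\psi\in C_c^\infty(\R^{N-1})$, the function $V_\psi(t):=\int v(t,z)\psi(z)\,dz$ belongs to $C^\infty([0,\infty))$, and $\psi\mapsto V_\psi^{(j)}(0)$ is a distribution for every $j$. In particular, $u$ has the traces $\langle h_k,\psi\rangle=V_\psi^{(k)}(0)/k!$. They satisfy $\|U_k\|_\tau\le C\|u\|_\tau$.
\end{lemma}

\begin{proof}
Let $\psi$ be supported in $B_\rho'$ and put $A:=\int_0^1\int_{B_\rho'}t|v|\,dz\,dt<\infty$. The operator $IW(t):=\int_t^1(r-t)W(r)\,dr$ satisfies $(IW)''=W$ and $\|IW\|_{L^\infty(0,1)}\le\int_0^1r|W|\,dr$. Expanding $(\partial_1^2+\Delta')^{m+1}v=0$, we see that
\begin{equation}\label{ode}
p_\psi:=V_\psi+\sum_{i=1}^{m+1}\binom{m+1}{i}I^iV_{(\Delta')^i\psi}
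\end{equation}
is a polynomial in $t$ of degree at most $2m+1$. Its norm in $L^1((0,1),t\,dt)$, and hence any other norm of it, is at most $CA\|\psi\|_{C^{2m+2}}$. By \eqref{ode}, the same bound holds for $\|V_\psi\|_{L^\infty(0,1)}$. Each further use of \eqref{ode} gains two derivatives. Thus for every $j$ there is $j'$ with $\|V_\psi\|_{C^j([0,1])}\le C_jA\|\psi\|_{C^{j'}}$. This proves all claims but the last.

Apply this bound to $y\mapsto v((0,z)+ty)$ and $\psi=\phi(-\,\cdot)$. We get
\[
|U_k(t,z)|\le Ct^{\sigma-N-2}\int_0^t\int_{|y'-z|<t}y_1|v(y)|\,dy'\,dy_1 .
\]
In this integral $\jb{y}\le3\jb{(t,z)}$. Hence, by Fubini's theorem,
\[
\|U_k\|_\tau\le C\int_{\Rp}y_1|v(y)|\jb{y}^{-N-2\tau}\int_{y_1}^\infty t^{\sigma-3}\,dt\,dy\le C\|u\|_\tau .\qedhere
\]
\end{proof}

\subsection{A reproducing formula}
From now on $\nu:=m+2$. The next lemma is a version of Rychkov's local Calder\'on formula \cite{R01}.

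\begin{lemma}\label{rep:lem}
There are $\Psi,\Theta\in C_c^\infty(B'_{2\nu})$, with $\int z^\gamma\Psi(z)\,dz=0$ for $|\gamma|<\nu$, such that for all $h\in\cD'(\R^{N-1})$ and $\zeta\in C_c^\infty(\R^{N-1})$
\[
|\langle h,\zeta\rangle|\le\int_0^2\!\!\int|\phi_t*h|\,|\Psi_t*\zeta|\,dz\,\frac{dt}t+\int_1^2\!\!\int|\phi_t*h|\,|\Theta_t*\zeta|\,dz\,dt .
\]
\end{lemma}

\begin{proof}
Define $\Phi,\Theta,\Psi$ through their Fourier transforms by
\[
\hat\Phi=1-(1-\hat\phi^2)^\nu=\hat\phi\,\hat\Theta,\qquad \hat\Psi=-2\nu(1-\hat\phi^2)^{\nu-1}\,\xi\cdot\nabla\hat\phi .
\]
Then $\Psi,\Theta\in C_c^\infty(B'_{2\nu})$, $\hat\Psi=O(|\xi|^\nu)$, $\int\Phi=1$, and $-t\partial_t\Phi_t=\Psi_t*\phi_t$. Since $\Phi_t*h\to h$ as $t\to0$,
\[
h=\Theta_T*\phi_T*h+\int_0^T\Psi_t*\phi_t*h\,\frac{dt}t\qquad\text{in }\cD'(\R^{N-1}),\quad T>0 .
\]
Test with $\zeta$, average over $T\in(1,2)$, and replace $\Psi,\Theta$ by their reflections.
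\end{proof}

\section{Point inversions and polyharmonic functions}\label{inv}

For $c>0$ and $e\in\R^N$ let
\[
\kappa x:=c\,\frac{x+e}{|x+e|^2}-e,\qquad K_su(x):=|x+e|^{2s-N}u(\kappa x).
\]
By \cite[Proposition 1.6 and Lemma 3.3]{ADFJS}, $K_s$ maps $\cL^1_s$ to itself, and $u$ is $s$-harmonic in an open set $\Omega\not\ni-e$ if and only if $K_su$ is $s$-harmonic in $\kappa(\Omega)$. Moreover, for $\varphi\in C_c^\infty(\R^N\setminus\{-e\})$,
\begin{equation}\label{kelvin}
\Ds K_s\varphi=c^{2s}|x+e|^{-4s}K_s\Ds\varphi .
\end{equation}

Let $\delta(x):=(1-|x|^2)_+$, and let all powers of $\delta$ vanish outside $B$. We use two known facts.
\begin{enumerate}
\item[(F1)] If $p\in\cP_l$, then $\Ds(\delta^sp)$ coincides in $B$ with an element of $\cP_l$. Indeed, by \cite[Theorem 3]{DKK}, this map is diagonal in a basis of $\cP_l$ made of products of solid harmonics and Jacobi polynomials.
\item[(F2)] If $v$ is a polynomial with $\Delta^{m+1}v=0$, then $\delta^{\sigma-1}v$ is $s$-harmonic in $B$ \cite[Corollary 1.7]{AJS}.
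\end{enumerate}

\begin{prop}\label{ball}
Let $s\notin\N$ and let $w\in L^1(\R^N)$ vanish outside $B$. Then $w$ is $s$-harmonic in $B$ if and only if $\Delta^{m+1}(\delta^{1-\sigma}w)=0$ in $B$.
\end{prop}

\begin{proof}
Let $a:=s+m+1$, so that $2s<a<2m+2$. For $q\in C^\infty(\overline B)$ define, in $B$,
\[
A_1q:=\Ds(\delta^aq),\qquad A_2q:=\delta^{1-\sigma}(-\Delta)^{m+1}(\delta^aq).
\]
The two conditions in the statement say that $\int_BwA_iq=0$ for all $q\in C_c^\infty(B)$, with $i=1$ and $i=2$ respectively.

\emph{Step 1: in each condition, $C_c^\infty(B)$ can be replaced by the space of polynomials.}
The derivatives of $\delta^aq$ of order $j\le2m+2$ are bounded in $B$ by $C\delta^{a-j}\|q\|_{C^{2m+2}(\overline B)}$. We have $a-2m-2=\sigma-1$, and $\Ds$ maps the H\"older space $C^b(\R^N)$ boundedly to $L^\infty$ for $b>2s$. Therefore $\|A_iq\|_{L^\infty(B)}\le C\|q\|_{C^{2m+2}(\overline B)}$. By density, testing with polynomials is the same as testing with $C^\infty(\overline B)$.

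Now let $q\in C^\infty(\overline B)$ and $\eta_\eps:=\eta(\delta/\eps)$, where $\eta$ is smooth, $\eta=0$ on $[0,1]$, and $\eta=1$ on $[2,\infty)$. The above derivative bounds hold for $\eta_\eps\delta^aq$ uniformly in $\eps$. Hence $A_2(\eta_\eps q)\to A_2q$ boundedly and pointwise as $\eps\to0$. Also, $\eta_\eps\delta^aq$ is bounded in $C^a(\R^N)$ and converges uniformly, so it converges in $C^b(\R^N)$ for $2s<b<a$. Hence $A_1(\eta_\eps q)\to A_1q$ uniformly. Since $\eta_\eps q\in C_c^\infty(B)$, the claim follows.

\emph{Step 2: both $A_i$ map $\cP_l$ injectively into $\cP_{l+2m+2}$.}
For $A_1$ the inclusion is (F1) with $p=\delta^{m+1}q$. For $A_2$ it holds because a first derivative of $\delta^bp$ has the form $\delta^{b-1}\tilde p$ with $\deg\tilde p\le\deg p+1$. Next, $\psi:=\delta^aq$ belongs to $H^{2s}(\R^N)\cap H_0^{m+1}(B)$. If $A_1q=0$ or $A_2q=0$, then testing with $\psi$ gives $\int|\xi|^{2s}|\hat\psi|^2=0$ or $\int|\xi|^{2m+2}|\hat\psi|^2=0$. Thus $q=0$.

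\emph{Step 3: $A_1\cP_l=A_2\cP_l$.}
Endow $\cP_{l+2m+2}$ with the scalar product $\int_B\delta^{\sigma-1}p\tilde p$, and let $Z$ be the kernel of $\Delta^{m+1}:\cP_{l+2m+2}\to\cP_l$. Then $\dim Z^\perp\le\dim\cP_l$. For $v\in Z$, the function $\delta^{\sigma-1}v$ satisfies both conditions in the statement, by (F2). Step 1 then gives $A_i\cP_l\subset Z^\perp$ for $i=1,2$, and by Step 2 both inclusions are equalities.

The proposition follows from Steps 1 and 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{struct}]
There is nothing to prove if $s\in\N$. Otherwise take $c=2$ and $e=e_1$. Then $\kappa(B)=\Rp$ and $(\kappa x)_1=\delta(x)|x+e_1|^{-2}$ in $B$. The function $w:=K_su$ is integrable and vanishes outside $B$, and
\[
K_{m+1}(x_1^{1-\sigma}u)=\delta^{1-\sigma}w\qquad\text{in }B .
\]
The classical Kelvin transform $K_{m+1}$ preserves the equation $\Delta^{m+1}v=0$, so the claim follows from Proposition \ref{ball}.
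\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{liou}
Assume \eqref{tau}. A function $u\in\cL^1_\tau$ solves \eqref{P} with zero data if and only if $u=(x_1)_+^sP$ with $P\in\cN_d$.
\end{prop}

\begin{proof}
A nonzero function $(x_1)_+^sP$ is in $\cL^1_\tau$ exactly when $\deg P<\mu$, that is, $\deg P\le d$. Its traces vanish. By Theorem \ref{struct}, it is $s$-harmonic in $\Rp$ exactly when $\Delta^{m+1}(x_1^{m+1}P)=0$.

Conversely, let $u$ be a solution and let $v:=(x_1)_+^{1-\sigma}u$, which is a tempered distribution on $\R^N$. By Theorem \ref{struct}, $\Delta^{m+1}v=0$ in $\Rp$. By Lemma \ref{tr:lem}, $V_\psi^{(k)}(0)=0$ for all $k\le m$ and all $\psi$. The jump formula therefore gives
\[
\Delta^{m+1}v=\sum_{j=0}^m\delta_0^{(j)}(x_1)\otimes a_j(x')\qquad\text{in }\R^N,
\]
where $\delta_0$ is the Dirac mass. The distributions $a_j$ are tempered because the left-hand side is.

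Let $i\le m$ and $\eta\in C_c^\infty(\R^{N-1}\setminus\{0\})$. Choose a Schwartz function $W$ on $\R^N$ whose Fourier transform in $x'$ is $x_1^ie^{-x_1|\xi|}\eta(\xi)$ for $x_1>-1$. Then $\Delta^{m+1}W=0$ for $x_1>-1$, so
\[
0=\int_{\R^N}v\,\Delta^{m+1}W=\sum_{j=i}^m(-1)^j\langle a_j,\partial_1^jW(0,\cdot)\rangle .
\]
The Fourier transform of $\partial_1^jW(0,\cdot)$ is supported away from $0$, and it equals $i!\,\eta$ for $j=i$. By descending induction on $i$, each $\hat a_i$ is supported at $0$. Thus the $a_i$ are polynomials.

Consequently, all tangential derivatives of $v$ of large order are polyharmonic in $\R^N$. They are analytic and vanish in $\Rm$, so they are zero. Hence $v$ is a polynomial in $x'$ of bounded degree, and $(\Delta')^nv=0$ for some $n$. In $\Rp$, the binomial formula gives $\partial_1^{2(m+n)}v=(\Delta-\Delta')^{m+n}v=0$. So $v$ coincides in $\Rp$ with a polynomial, which is divisible by $x_1^{m+1}$ because the traces vanish. By the first paragraph, the quotient lies in $\cN_d$.
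\end{proof}

\section{Explicit kernels}\label{ker}

Let $\chi_0:=\chi$ and $\chi_j:=\chi(2^{-j}\cdot)-\chi(2^{1-j}\cdot)$ for $j\ge1$, and write $R=R_j:=2^j$. The $\chi_j$ form a partition of unity. They are supported in $\{|y|\le2R\}$, and in $\{R/2\le|y|\le2R\}$ if $j\ge1$. We treat one admissible datum at a time. For $x\in\Rp$ and $L:=4\nu+4$ put
\begin{align}
u_j(x)&:=\int_{\Rp}G_s(x,y)\chi_j(y)f(y)\,dy,&M_j&:=\int_{\Rp}\chi_j|f|\,y_1^s\,dy,\label{pf}\\
u_j(x)&:=\int_{\Rm}\Gamma_s(x,y)\chi_j(y)g(y)\,dy,&M_j&:=\int_{\Rm}\chi_j|g|\,|y_1|^{-s}\,dy,\label{pg}\\
u_j(x)&:=\langle h_k,\chi_jE_{k,s}(x,\cdot)\rangle,&M_j&:=R^{-s}\int_{B_{LR}}|U_k|\,dy.\label{ph}
\end{align}
We extend $u_j$ to $\Rm$ by $\chi_jg$ in case \eqref{pg} and by zero otherwise. In each case, admissibility gives
\begin{equation}\label{sum}
\sum_{j\ge0}M_jR_j^{-N-\mu}<\infty .
\end{equation}
We shall prove the same three estimates in all cases:
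\begin{enumerate}
\item[(a)] $\int_{B_{8R}^+}|u_j|\le CM_jR^s$;
\item[(b)] $|u_j(x)|\le CM_j\,x_1^s|x|^{-N}$ for $x\in\Rp$ with $|x|\ge8R$;
\item[(c)] if $j\ge1$, then $w_j:=x_1^{-s}u_j$ extends smoothly from $B^+_{R/4}$ to $B_{R/4}$, and there $|\partial^\gamma w_j|\le C_\gamma M_jR^{-N-|\gamma|}$ for all $\gamma$.
\end{enumerate}

\subsection{The Green function and the nonlocal Poisson kernel}
For $r\in[0,1]$ let $Q_r:=|x-y|^2+4rx_1y_1$. With $y_r:=((1-2r)y_1,y')$ we have $Q_r=|x-y_r|^2+4r(1-r)y_1^2$. It follows that, for all $x,y\in\R^N$,
\begin{equation}\label{Q}
Q_r\ge(|x|-|y|)^2,\qquad|\partial_x^\gamma Q_r^{-N/2}|\le C_\gamma Q_r^{-(N+|\gamma|)/2}.
\end{equation}
If $x,y\in\Rp$, then also $Q_r\ge|x-y|^2$ and $Q_r\ge r(x_1+y_1)^2$.

\begin{lemma}\label{fg:lem}
The functions \eqref{pf} and \eqref{pg} satisfy {\rm(a)--(c)}. They solve \eqref{P} with the data $(\chi_jf,0,0)$ and $(0,\chi_jg,0)$ respectively.
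\end{lemma}

\begin{proof}
Estimates (b) and (c) follow from \eqref{Q}, with $r=0$ in the case of $\Gamma_s$. For $A>0$ we have $\int_{\R^{N-1}}(A+|z|^2)^{-N/2}dz=CA^{-1/2}$. Moreover, for $t,y_1>0$,
\[
\big((t-y_1)^2+4rty_1\big)^{-1/2}\le|t-y_1|^{\sigma-1}r^{-\sigma/2}t^{-\sigma}.
\]
Therefore, for every $\eps>0$,
\begin{align*}
\int_{\{0<x_1<\eps\}}G_s(x,y)\,dx&\le Cy_1^s\int_0^\eps t^m|t-y_1|^{\sigma-1}\,dt\le C\eps^sy_1^s,\\
\int_{\{0<x_1<\eps\}}|\Gamma_s(x,y)|\,dx&\le C|y_1|^{-s}\int_0^\eps\frac{t^s\,dt}{t+|y_1|}\le C\eps^s|y_1|^{-s}.
\end{align*}
With $\eps=8R$ this gives (a). For fixed $y$, both left-hand sides are $O(\eps^{s+1})$ as $\eps\to0$. By dominated convergence, $\int_{\{0<x_1<\eps\}}|u_j|=o(\eps^s)$, so the traces of $u_j$ vanish. The equation follows from \eqref{GP} and Fubini's theorem, which applies by (a) and (b) for $|f|$ and $|g|$.
\end{proof}

\subsection{Boundary Poisson kernels}
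Let $\Pi_t(z):=\alpha_Nt(t^2+|z|^2)^{-N/2}$ be the Poisson kernel of the Laplacian. Put $l:=m-k$ and $W(t,\cdot):=\Pi_t*(\chi_jh_k)$. By definition, the function \eqref{ph} satisfies $t^{1-\sigma}u_j=\frac1{l!}t^{m+1}(-\partial_t)^l(W/t)$, where $t=x_1$. The Leibniz rule gives
\begin{equation}\label{S}
t^{1-\sigma}u_j=t^kS,\qquad S:=\sum_{i=0}^l\frac{(-t)^i}{i!}\partial_t^iW,\qquad\partial_tS=\frac{(-t)^l}{l!}\partial_t^{l+1}W .
\end{equation}

\begin{lemma}\label{h:lem}
The function \eqref{ph} satisfies {\rm(a)--(c)}. It solves \eqref{P} with $f=g=0$, with $k$-th trace $\chi_jh_k$, and with all other traces equal to zero.
\end{lemma}

\begin{proof}
Replacing $h_k$ by $h_k(R\,\cdot)$ replaces $u_j$ and $U_k$ by $R^{1-k-\sigma}u_j(R\,\cdot)$ and $R^{1-k-\sigma}U_k(R\,\cdot)$, and $\chi_j$ by $\tilde\chi:=\chi_j(R\,\cdot)$. There are only two different functions $\tilde\chi$. So in (a)--(c) we may assume that $R=1$ and $u_j(x)=\langle h_k,\zeta_x\rangle$ with $\zeta_x:=\tilde\chi E_{k,s}(x,\cdot)$.

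If $\zeta$ is supported in $\overline{B_2'}$ and $t\le2$, then $\Psi_t*\zeta$ and $\Theta_t*\zeta$ are supported in $\{|z|\le4\nu+2\}$, and $|\Psi_t*\zeta|\le Ct^\nu\|\zeta\|_{C^\nu}$. Since $\nu>k+\sigma$, Lemma \ref{rep:lem} gives $|\langle h_k,\zeta\rangle|\le CM_j\|\zeta\|_{C^\nu}$. With $\zeta=\partial_x^\gamma(x_1^{-s}\zeta_x)$ we obtain (b) and (c).

For (a), note that $|\partial_z^\gamma\zeta_x(z)|\le C|x-z|^{k+\sigma-N-|\gamma|}$ for $x\in B_8^+$ and $|\gamma|\le\nu$. Where $|x-z|\le4\nu t$ we use this with $\gamma=0$. Elsewhere we use it with $|\gamma|=\nu$, together with Taylor's formula and the vanishing moments of $\Psi$. For all $z$ and all $t\le2$ we get
\[
\int_{B_8^+}|\Psi_t*\zeta_x(z)|\,dx\le C\int_{B_{6\nu t}}|x|^{k+\sigma-N}dx+Ct^\nu\int_{|x|>4\nu t}|x|^{k+\sigma-N-\nu}dx\le Ct^{k+\sigma}.
\]
The bound with $\gamma=0$ also gives $\int_{B_8^+}|\Theta_t*\zeta_x(z)|\,dx\le C$. Now (a) follows from Lemma \ref{rep:lem} and Fubini's theorem.

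By (a) and (b), $u_j\in\cL^1_\tau$. By \eqref{S}, $x_1^{1-\sigma}u_j$ is a sum of harmonic functions multiplied by powers $x_1^i$ with $i\le m$, so it is annihilated by $\Delta^{m+1}$. Hence $u_j$ is $s$-harmonic in $\Rp$, by Theorem \ref{struct}. Finally, for $\psi\in C_c^\infty(\R^{N-1})$, the function $\langle W(t,\cdot),\psi\rangle=\langle\chi_jh_k,\Pi_t*\psi\rangle$ is smooth on $[0,\infty)$. So \eqref{S} gives $\langle t^kS,\psi\rangle=t^k\langle\chi_jh_k,\psi\rangle+O(t^{m+1})$, which identifies the traces.
\end{proof}

\subsection{The representation formula}

\begin{proof}[Proof of Theorem \ref{main}]
Consider one admissible datum. Let $\tilde u_0:=u_0$ and $\tilde u_j:=u_j-(x_1)_+^sT_dw_j$ for $j\ge1$. We have $T_dw_j\in\cN_d$. This is clear if $d\le m$. Otherwise $s=m+1$ and $\Delta^{m+1}(x_1^{m+1}w_j)=0$ in $B_{R/4}^+$, so each homogeneous term of the Taylor series of $x_1^{m+1}w_j$ at $0$ satisfies the same equation. By Proposition \ref{liou}, $\tilde u_j$ solves \eqref{P} with the same data as $u_j$.

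By (c), for $j\ge1$ and $x\in\Rp$,
\begin{equation}\label{tay}
\begin{aligned}
|\tilde u_j(x)|&\le CM_j|x|^{s+d+1}R^{-N-d-1}&&\text{if }|x|<R/4,\\
|x_1^sT_dw_j(x)|&\le CM_j|x|^{s+d}R^{-N-d}&&\text{if }|x|\ge R/4.
\end{aligned}
\end{equation}
Integrate \eqref{tay} against $\jb{x}^{-N-s-\mu}$, using $d<\mu<d+1$, and estimate $u_j$ in $\{|x|\ge R/4\}$ by (a) and (b). For $j=0$, (a) and (b) suffice. We obtain
\[
\int_{\Rp}|\tilde u_j|\jb{x}^{-N-2\tau}dx\le CM_jR_j^{-N-\mu}\qquad\text{for all }j\ge0 .
\]
An admissible $g$ also satisfies $\int_{\Rm}|g|\jb{y}^{-N-2\tau}dy<\infty$. So, by \eqref{sum}, the series $u:=\sum_j\tilde u_j$ converges in $\cL^1_\tau$, and $u$ satisfies the first two conditions in \eqref{P}.

Given $\rho\ge1$, choose $J$ with $R_J>4\rho$. By (c), each derivative of $w_j-T_dw_j$ with $j>J$ is bounded in $B_\rho$ by $C_\rho M_jR_j^{-N-d-1}$, which is summable. Thus
\begin{equation}\label{loc}
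u=\sum_{j=0}^Ju_j+x_1^sw\quad\text{in }B_\rho^+,\qquad\text{with }w\in C^\infty(\overline{B_\rho}).
\end{equation}
Since $\sum_{j\le J}\chi_j=1$ in $B_\rho$, Lemmas \ref{fg:lem} and \ref{h:lem} show that $u$ has the required traces.

For $J\ge1$, the partial sum $\sum_{j\le J}\tilde u_j$ is the pairing of the datum with $\chi(2^{-J}\cdot)K^*(x,\cdot)$, where $K$ is the relevant kernel. The integrals in \eqref{formula} converge absolutely for a.e.\ $x$, by (a) for $|f|$ and $|g|$ and because \eqref{Q} gives $K^*(x,y)=O(|y_1|^{\pm s}|y|^{-N-d-1})$ as $|y|\to\infty$. Adding the contributions of all data, we conclude that \eqref{formula} with $P=0$ is a solution in $\cL^1_\tau$. Proposition \ref{liou} gives all the others.

Finally, let $u\in\cL^1_\tau$ satisfy the first two conditions in \eqref{P}, and subtract from it a solution with data $(f,g,0)$. By Theorem \ref{struct} and Lemma \ref{tr:lem}, the difference has traces and they are admissible. These are also the traces of $u$.
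\end{proof}

\subsection{Classical traces}
For the boundary data we adapt the standard description of Zygmund classes by Poisson integrals, see \cite[Chapter V]{S70}.

\begin{proof}[Proof of Theorem \ref{classical}]
By \eqref{loc}, to show that traces are attained classically it suffices to consider each $u_j$. In this proof constants may depend on $j$ and on the data.

In case \eqref{pf} let $i\le m$. By \eqref{Q} and the two bounds following it,
\[
y_1^sr^{s-1}|\partial_{x_1}^iQ_r^{-N/2}|\le Cy_1^{m-i}r^{s-1-(i+\sigma)/2}|x-y|^{\sigma-N},
\]
which is integrable in $r\in(0,1)$ and locally integrable in $y$. So $x_1^{-s}u_j$ has $m$ continuous and bounded $x_1$-derivatives, and $\partial_1^i(x_1^{1-\sigma}u_j)=O(x_1)$. In case \eqref{pg}, integrating first in $y'$ we find, for $i\le m$,
\[
|\partial_1^i(x_1^{1-\sigma}u_j)|\le C\sum_{n=0}^ix_1^{m+1-i+n}\int_0^\infty\frac{r^{\beta-1}\,dr}{(x_1+r)^{1+n}}\le Cx_1^{m-i+\beta}.
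\]
Hence the contributions of $f$ and $g$ have classical zero traces, and we may assume that $f=g=0$.

\emph{Sufficiency.} Let $l=m-k$ and $h_k\in\lambda^l$. Then $H:=\chi_jh_k\in\lambda^l$ has compact support. We claim that $W=\Pi_t*H$ satisfies
\begin{equation}\label{zyg}
\|\partial_t^iW(t,\cdot)\|_{L^\infty}=o(t^{l-i})\quad\text{as }t\to0,\qquad\text{for all }i>l .
\end{equation}
For $l=0$ this follows from uniform continuity and interior estimates. Let $l\ge1$ and let $w$ be a derivative of $H$ of order $l-1$. The kernel $\partial_t^2\Pi_t(y)$ is even, has mean zero, and is bounded by $C(t+|y|)^{-N-1}$. Therefore
\[
\partial_t^2\Pi_t*w(z)=\frac12\int\partial_t^2\Pi_t(y)\big[w(z+y)-2w(z)+w(z-y)\big]\,dy=o(1/t)
\]
uniformly in $z$. Interior estimates then give $\partial_t^{2l}W=(-\Delta')^{l-1}\partial_t^2W=o(t^{-l})$. The cases $i>2l$ of \eqref{zyg} follow from interior estimates, and the cases $l<i<2l$ by integration in $t$.

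By \eqref{S} and \eqref{zyg}, $\partial_t^i(S-H)=o(t^{l-i})$ uniformly for all $i\ge0$. Hence $\partial_t^i(t^{1-\sigma}u_j-t^kH)=o(t^{m-i})$ for $i\le m$, as required.

\emph{Necessity.} Let $v:=x_1^{1-\sigma}u$. The function $\partial_1^mv$ is polyharmonic and continuous in $\overline{\Rp}$. In particular $h_m\in\lambda^0$, and we may assume that $m\ge1$. Interior estimates give $\nabla^{m+1}\partial_1^mv=o(x_1^{-m-1})$ as $x_1\to0$, locally uniformly in $x'$. Integrating $m$ times in $x_1$, we get $\nabla^{m+1}v=o(1/x_1)$. Hence the derivatives of $v$ of order at most $m-1$ extend continuously to $\overline{\Rp}$. If $w$ is one of order $m-1$, then $\nabla^2w=o(1/x_1)$ and
\[
w(0,z)=w(t,z)-t\,\partial_1w(t,z)+\int_0^tr\,\partial_1^2w(r,z)\,dr .
\]
Take second differences in $z$ with step $y$, and choose $t=|y|$. Each of the three terms contributes $o(|y|)$, locally uniformly. Thus $h_k=\partial_1^kv(0,\cdot)/k!$ belongs to $\lambda^{m-k}$ for $k<m$.
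\end{proof}

\begin{proof}[Proof of Corollary \ref{eden}]
Let $l=m-k$ and $l^*:=2\lceil l/2\rceil$. The function $x_1^{-s}E_{k,s}(x,y)$ is a linear combination, with nonzero coefficients, of $x_1^{l-2i}|x-y|^{-N-2(l-i)}$ for $0\le i\le\lfloor l/2\rfloor$. So for fixed $x\in\Rp$, $|E_{k,s}(x,y)|$ is comparable to $|y|^{-N-l^*}$ for large $|y|$. This proves the first claim.

Take $\tau=s$ if $s\notin\N$, and $\mu=3/2$ if $s\in\N$. Then $l+\mu\ge l^*$, so \eqref{meas} holds and $h$ is admissible. The coefficients of $T_d[x_1^{-s}E_{k,s}(x,y)]$ are $O(|y|^{-N-l^*})$ for $|y|\ge1$. As in the proof of Theorem \ref{main}, this polynomial lies in $\cN_d$. Hence $u$ is one of the functions \eqref{formula}, and Theorems \ref{main} and \ref{classical} apply. Smoothness in $\Rp$ follows from Theorem \ref{struct}.
\end{proof}

\subsection{Necessity of the conditions on $f$ and $g$}

\begin{lemma}\label{test:lem}
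There are $\rho>2$ and uniformly bounded nonnegative functions $\varphi_\eps\in C_c^\infty(B_\rho^+)$, $\eps\in(0,1)$, with the following properties. The integral $\int\varphi_\eps$ does not depend on $\eps$, we have $\varphi_\eps\to x_1^s$ in $(0,2)\times B_2'$ as $\eps\to0$, and
\[
\limsup_{\eps\to0}\Big|\int_{B_{2\rho}^+}u\,\Ds\varphi_\eps\Big|\le C\int_{B_{2\rho}^+}|u|
\]
for every $u\in L^1_{loc}(\R^N)$ with zero traces.
\end{lemma}

\begin{proof}
Choose nonnegative $\theta\in C_c^\infty(\R)$ and $\psi\in C_c^\infty(\R^{N-1})$ which equal $1$ on $[-2,2]$ and on $B_2'$. Let $\omega_\eps:=\eps^{-1}\omega(\cdot/\eps)$, where $0\le\omega\in C_c^\infty((0,1))$ and $\int\omega=1$. Put
\[
b_\eps:=(t_+^s\theta)*\omega_\eps,\qquad\varphi_\eps(x):=b_\eps(x_1)\psi(x'),
\]
and take $\rho$ large. Only the last property needs a proof.

Let $n$ be the least integer greater than $s/2$. Using Taylor's formula where $|\xi_1|\ge\jb{\xi'}$ and trivial bounds elsewhere, we have
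\[
|\xi|^{2s}=\sum_{i<n}\binom si|\xi_1|^{2s-2i}|\xi'|^{2i}+O\big(\jb{\xi_1}^{2s-2n}\jb{\xi'}^{2s+2n}\big).
\]
Since $|\hat b_\eps|\le C\jb{\xi_1}^{-s-1}$ and $2n>s$, the remainder multiplied by $\hat\varphi_\eps$ is bounded in $L^1$. Thus, uniformly in $x$ and $\eps$,
\[
\Ds\varphi_\eps(x)=\sum_{i<n}\binom si\big[(-\partial_t^2)^{s-i}b_\eps\big](x_1)\,(-\Delta')^i\psi(x')+O(1).
\]
Fix $i<n$. If $2i<s$, then $t_+^s\in\cL^1_{s-i}(\R)$, and it is $(s-i)$-harmonic in $(0,\infty)$ by Theorem \ref{struct}. If $2i=s$, then $(-\partial_t^2)^{s-i}t^s$ is constant. In both cases $(-\partial_t^2)^{s-i}[(1-\theta)t_+^s]$ is continuous. By scaling,
\[
(-\partial_t^2)^{s-i}(t_+^s*\omega_\eps)(t)=\eps^{2i-s}\Omega_i(t/\eps),
\]
where $\Omega_i$ is smooth and constant on $(1,\infty)$, and the constant is zero unless $2i=s$. Consequently,
\[
\Ds\varphi_\eps=\sum_{i<n}\beta_{i,\eps}(x_1)\,(\Delta')^i\psi(x')+O(1)\quad\text{in }B_{2\rho}^+,\qquad|\beta_{i,\eps}|\le C\eps^{-s}\mathbf 1_{(0,\eps)} .
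\]
By \eqref{weak}, the integral of $u$ against the sum tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
After subtracting a solution given by Theorem \ref{main}, we may assume that the two admissible data vanish. We may also assume that the third one is nonnegative. Let $M(R):=\int_{B_R^-}g|y_1|^{-s}dy$ in case (i), and $M(R):=\int_{B_R^+}fy_1^s\,dy$ in case (ii). We claim that, for some $\tau'>\tau$ and with $C$ independent of $u$,
\begin{equation}\label{M1}
M(1)\le C\|u\|_{\tau'} .
\end{equation}

In case (ii), test the equation with $\varphi_\eps$ and use Fatou's lemma, Lemma \ref{test:lem}, and \eqref{far}. This gives \eqref{M1} with $\tau'=s$ if $s\notin\N$, and with any $\tau'$ if $s\in\N$.

In case (i) we have $s\notin\N$. Fix $\varphi\in C_c^\infty(B_\rho^+)$ with $\int\varphi=\int\varphi_\eps$. By \eqref{far}, $|\Ds(\varphi_\eps-\varphi)(x)|\le C|x|^{-N-2s-1}$ for $|x|\ge2\rho$. Testing the equation with $\varphi_\eps-\varphi$, we get
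\[
|c_{N,s}|\int_{B_{2\rho}^-}g(y)\int_{\Rp}\frac{\varphi_\eps(x)}{|x-y|^{N+2s}}\,dx\,dy\le\Big|\int_{B_{2\rho}^+}u\,\Ds\varphi_\eps\Big|+C\|u\|_{s+1/2}.
\]
Let $y\in B_1^-$ and restrict the inner integral to $0<x_1<|y_1|$, $|x'-y'|<|y_1|$. Its lower limit as $\eps\to0$ is then at least $C^{-1}|y_1|^{-s}$. Fatou's lemma and Lemma \ref{test:lem} give \eqref{M1} with $\tau'=s+1/2$.

Applying \eqref{M1} to $u(R\,\cdot)$, we obtain $M(R)\le CR^{-s}\int|u|\jb{x/R}^{-N-2\tau'}dx$. Since $\tau'>\tau$,
\[
\sum_{j\ge0}R_j^{-N-\mu}M(R_j)\le C\int_{\R^N}|u|\sum_{j\ge0}R_j^{-N-2\tau}\jb{x/R_j}^{-N-2\tau'}dx\le C\|u\|_\tau .
\]
So the datum is admissible, which proves (i) and (ii).

Now let $\tau=s\notin\N$. By \eqref{far}, there is $\varphi\in C_c^\infty(\Rp)$ such that $F:=\Ds\varphi$ satisfies $F(0)=1$. Then $|F(x)-1|\le C|x|$ and $|F(x)|\le C/|x|$. For $n\in\N$ let $a_j:=(j+n)^{-2}$ and
\[
u:=\sum_{j\ge0}a_j4^{js}\varphi(2^{-j}\cdot)\in\cL^1_s,\qquad f:=\Ds u=\sum_{j\ge0}a_jF(2^{-j}\cdot).
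\]
The function $u$ vanishes in $\Rm$ and near each boundary point, so $g=0$ and $h=0$. If $2^J\le1+|x|<2^{J+1}$, then
\[
\Big|f(x)-\sum_{j\ge J}a_j\Big|\le C\sum_{j\ge0}a_j2^{-|j-J|}\le C(J+n)^{-2},
\]
with $C$ independent of $n$. For large $n$ this gives $f(x)\ge\frac12(J+n)^{-1}$. Thus $f$ is positive and not admissible.
\end{proof}

\subsection{Arbitrary exterior data}
Let $s\notin\N$. Define $G_s^\sharp$ and $\Gamma_s^\sharp$ by subtracting, in the definitions of $G_s$ and $\Gamma_s$, from $Q_r^{-N/2}$ and from $Q_0^{-N/2}=|x-y|^{-N}$ their Taylor polynomials of degree $m$ in the variable $y_1$ at $y_1=0$. Put
\[
\mathcal S(f,g)(x):=\int_{B_1^+}G_s^\sharp(x,y)f(y)\,dy+\int_{B_1^-}\Gamma_s^\sharp(x,y)g(y)\,dy\qquad\text{for }x\in\Rp,
\]
and $\mathcal S(f,g):=g\mathbf 1_{B_1}$ in $\Rm$. With $K_s$ the inversion with $c=1$ and $e=0$, let
\begin{equation}\label{usharp}
u^\sharp:=\mathcal S(f,g)+K_s\mathcal S(\tilde f,K_sg),\qquad\tilde f(x):=|x|^{-N-2s}f(x/|x|^2).
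\end{equation}

\begin{proof}[Proof of Theorem \ref{ext}]
Let $X:=x-(0,y')$. Then $Q_r=|X|^2-2(1-2r)X_1y_1+y_1^2$. The coefficient of $y_1^j$ in the expansion of $Q_r^{-N/2}$ is therefore $p_j(X)|X|^{-N-2j}$, where $p_j$ is a homogeneous polynomial of degree $j$ whose coefficients are bounded in $r$. For $j\le m$, the function
\[
(X_1)_+^sp_j(X)|X|^{-N-2j}=K_s\big[(X_1)_+^sp_j\big](X)
\]
is $s$-harmonic in $\Rp$, by Proposition \ref{liou}. Hence \eqref{GP} remains true for $G_s^\sharp$ and $\Gamma_s^\sharp$.

Let $y=\pm e_1$. The subtracted terms are $O(|x|^{s-N-m})$ near $x=0$, and the corrected kernels are $O(|x|^{s-N-m-1})$ at infinity. Since $m<s<m+1$, the corrected kernels are integrable in $x$. By scaling and tangential translation,
\[
\int_{\Rp}|G_s^\sharp(x,y)|\,dx=Cy_1^{2s},\qquad\int_{\Rp}|\Gamma_s^\sharp(x,y)|\,dx=C .
\]
Thus $\mathcal S(f,g)\in L^1(\R^N)$. By Fubini's theorem, it satisfies the first two conditions in \eqref{P} with data $f\mathbf 1_{B_1}$ and $g\mathbf 1_{B_1}$.

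A change of variables shows that $(f,g)\mapsto(\tilde f,K_sg)$ preserves both integrals in the hypothesis. By \eqref{kelvin}, the second term in \eqref{usharp} then satisfies the same two conditions with data $f\mathbf 1_{\R^N\setminus B_1}$ and $g\mathbf 1_{\R^N\setminus B_1}$. This proves the first claim. The second is Theorem \ref{main} applied to $u-u^\sharp$.
\end{proof}

\begin{remark}\label{res:rem}
We end with two complements, both for $f=g=0$.
\begin{enumerate}
\item[(i)] Let $\mu=d\in\N$, with $\tau\le s$ if $s\notin\N$. Admissibility of $h$ is still necessary for a solution in $\cL^1_\tau$, by Theorem \ref{struct} and Lemma \ref{tr:lem}. If it holds, then Theorem \ref{main} applies with a slightly larger $\tau$ and the same $d$, so every solution in $\cL^1_\tau$ has the form \eqref{formula}. Let $p_j$ be the homogeneous part of degree $d$ of $T_dw_j$, summed over $k$. By (c) and \eqref{sum}, $\sum_j\|p_j\|<\infty$ in any norm on $\cP_d$. In the proof of Theorem \ref{main}, the inequality $d<\mu$ is used in the norm estimate only for these top-degree terms in $\{|x|\ge R_j\}$. Therefore
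\[
u-(x_1)_+^s\Big(P-\sum_{j\ge1,\ R_j\le|x|}p_j\Big)\in\cL^1_\tau .
\]
Integrating over dyadic annuli, we find that a solution in $\cL^1_\tau$ exists if and only if $h$ is admissible and $\sum_J\|\sum_{j>J}p_j\|<\infty$.
\item[(ii)] If $s\in\N$ and no growth is prescribed for $u$, then \eqref{P} is solvable for all $h_k\in\cD'(\R^{N-1})$. Indeed, $w_j$ is holomorphic in a complex ball of radius $cR_j$, with $c=c(N)>0$. As in \cite{FS}, choose $d_j$ so large that $|w_j-T_{d_j}w_j|\le2^{-j}$ in the ball of half that radius. Then $u_0+\sum_{j\ge1}(u_j-(x_1)_+^sT_{d_j}w_j)$ satisfies \eqref{loc}, for each $\rho$ and a suitable $J$, and is a solution.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{A15} N. Abatangelo, \emph{Large $s$-harmonic functions and boundary blow-up solutions for the fractional Laplacian}, Discrete Contin. Dyn. Syst. 35 (2015), 5555--5607.

\bibitem{ADFJS} N. Abatangelo, S. Dipierro, M. M. Fall, S. Jarohs, A. Salda\~na, \emph{Positive powers of the Laplacian in the half-space under Dirichlet boundary conditions}, Discrete Contin. Dyn. Syst. 39 (2019), 1205--1235. Numbering as in arXiv:1806.05128.

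\bibitem{AJS} N. Abatangelo, S. Jarohs, A. Salda\~na, \emph{Integral representation of solutions to higher-order fractional Dirichlet problems on balls}, Commun. Contemp. Math. 20 (2018), 1850002. Numbering as in arXiv:1707.03603.

\bibitem{AR20} N. Abatangelo, X. Ros-Oton, \emph{Obstacle problems for integro-differential operators: higher regularity of free boundaries}, Adv. Math. 360 (2020), 106931.

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I}, Comm. Pure Appl. Math. 12 (1959), 623--727.

\bibitem{AmR} C. Amrouche, Y. Raudin, \emph{The biharmonic problem in the half-space with traces in weighted Sobolev spaces}, C. R. Math. Acad. Sci. Paris 344 (2007), 553--558.

\bibitem{B99} K. Bogdan, \emph{Representation of $\alpha$-harmonic functions in Lipschitz domains}, Hiroshima Math. J. 29 (1999), 227--243.

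\bibitem{DKK} B. Dyda, A. Kuznetsov, M. Kwa\'snicki, \emph{Fractional Laplace operator and Meijer G-function}, Constr. Approx. 45 (2017), 427--448; arXiv:1509.08529.

\bibitem{FS} M. Finkelstein, S. Scheinberg, \emph{Kernels for solving problems of Dirichlet type in a half-plane}, Adv. Math. 18 (1975), 108--113.

\bibitem{G15} G. Grubb, \emph{Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators}, Adv. Math. 268 (2015), 478--528.

\bibitem{GR26} F. Grube, X. Ros-Oton, \emph{Boundary regularity for general elliptic operators of order $2s$}, arXiv:2605.18711.

\bibitem{H94} F. Hmissi, \emph{Fonctions harmoniques pour les potentiels de Riesz sur la boule unit\'e}, Exposition. Math. 12 (1994), 281--288.

\bibitem{KNO} M. Kunzinger, E. A. Nigsch, N. Ortner, \emph{Laplace transformation of vector-valued distributions and applications to Cauchy-Dirichlet problems}, arXiv:1809.10444.

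\bibitem{R01} V. S. Rychkov, \emph{Littlewood--Paley theory and function spaces with $A_p^{\rm loc}$ weights}, Math. Nachr. 224 (2001), 145--180.

\bibitem{ST} D. Siegel, E. Talvila, \emph{Sharp growth estimates for modified Poisson integrals in a half space}, Potential Anal. 15 (2001), 333--360.

\bibitem{S70} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{YY} N. Yaginuma, M. Yanagishita, \emph{On the Dirichlet problem of the biharmonic equation for the half-space}, RIMS K\^oky\^uroku Bessatsu B43 (2013), 193--207.

\end{thebibliography}

\end{document}
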